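\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Om}{\Omega}
\newcommand{\g}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{cov}

\title[Entropies of convex projective manifolds by packing]
{Entropies of compact convex projective manifolds by a packing argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Crampon says that the Hilbert geodesic flow of a compact strictly
convex projective $n$-manifold has topological entropy at most $n-1$, and that
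this value is reached exactly for hyperbolic structures. We give a short
elementary proof. The inequality comes from adding up the Euclidean volumes of
the translates of a ball. The equality case comes from the same computation and
from the fact that a convex function is twice differentiable almost everywhere.
The corresponding result on volume entropy follows for every divisible convex set.
\end{abstract}

\maketitle

\section{Introduction}

To prove that his series converge, Poincar\'e observed that the images of a small
disc under a Fuchsian group are disjoint, so that the sum of their Euclidean areas
is finite. In any dimension, this observation bounds the growth of a discrete
group of hyperbolic isometries (see \cite[Chapter 1]{nicholls}). The aim of this
article is to show that it also governs the entropy of convex projective manifolds.

Such a manifold is a quotient $M=\Om/\Gamma$, where $\Om$ is a properly convex
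open subset of $\PP^n(\R)$, $n\geq 2$, and $\Gamma$ is a group of projective maps
acting freely and properly discontinuously on $\Om$. It is called strictly convex
when $\Om$ is. The Hilbert metric of $\Om$ descends to $M$, and moving along lines
at unit speed defines the geodesic flow $\ph$ on the bundle $HM$ of tangent
directions. Suppose that $M$ is compact, choose a distance $\rho$ defining the
topology of $HM$, and let $\cov(T,\eps)$ be the least cardinality of a cover of
$HM$ by open sets of diameter less than $\eps$ for
$\rho_T(v,v')=\max_{0\leq t\leq T}\rho(\ph^tv,\ph^tv')$. The topological entropy
$$h_{top}(\ph)=\lim_{\eps\to0}\ \limsup_{T\to\infty}\frac1T\log\cov(T,\eps)$$
does not depend on $\rho$. We give a new proof of the following result.

\begin{thm}[Crampon \cite{crampon}]\label{main}
For every compact strictly convex projective manifold of dimension $n$, we have
$$h_{top}(\ph)\leq n-1.$$
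Equality holds if and only if the Hilbert metric is Riemannian.
\end{thm}

Crampon starts from the Anosov property, due to Benoist \cite{benoist}. He computes
Lyapunov exponents and applies Ruelle's inequality to the Bowen--Margulis measure;
the equality case uses the Ledrappier--Young theorem and Benoist's result on
absolutely continuous invariant measures. Potrie and Sambarino \cite{ps} gave a
second proof, through thermodynamic formalism and Sinai--Ruelle--Bowen measures.
A third one, by Barthelm\'e, Marquis and Zimmer \cite{bmz}, goes through affine
spheres: it combines Tholozan's comparison of the Hilbert and Blaschke metrics
\cite{tholozan}, Calabi's bound on the Ricci curvature, and a rigidity theorem of
Ledrappier and Wang. The inequality alone also follows from polytopal approximation
\cite{vw} or from a Hausdorff dimension estimate \cite{gmt}. Recently, Kim and
Zimmer \cite{kz} used Patterson--Sullivan theory to obtain an entropy rigidity
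theorem for Anosov groups with Lipschitz limit sets.

The proof below needs no hyperbolic dynamics, ergodic theory, affine spheres or
algebraic groups, and nothing from the structure theory of divisible convex sets.
It rests on a counting estimate. Fix $o\in\Om$, write $|\g|$ for the Hilbert
distance from $o$ to $\g o$, and let $N(R)=\#\{\g\in\Gamma:|\g|\leq R\}$.

\begin{thm}\label{count}
Let $\Gamma$ be a group of projective maps acting properly discontinuously on a
properly convex open set $\Om\subset\PP^n(\R)$, $n\geq2$. Then
$N(R)=O(e^{(n-1)R})$ as $R\to\infty$. If $\Om$ is not an ellipsoid, then
$N(R)=o(e^{(n-1)R})$.
\end{thm}

The idea is the following. Let $B$ be the Hilbert unit ball around $o$. The
translates $\g B$ with $|\g|\approx R$ lie in a layer along $\partial\Om$ whose
Euclidean volume is of order $e^{-2R}$. In the Klein model each of them has volume
of order $e^{-(n+1)R}$. In general $\g B$ may be much smaller than that, but then
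$\g^{-1}B$ is larger, so Poincar\'e's argument still counts half of the elements.
If the resulting bound is sharp, rescaling $\Om$ at a suitable boundary point shows
that it is an ellipsoid. Finally, for a compact quotient the function $N$ is
essentially submultiplicative, which turns the little $o$ into a strict inequality
between exponents.

The same estimate applies to the volume entropy
$$h_{vol}(\Om)=\lim_{R\to\infty}\frac1R\log\vol B(o,R),$$
where $\vol$ is the Hausdorff measure of the Hilbert metric. We recover a result
proved in \cite{crampon} for strictly convex sets and in \cite{bmz} in general.

\begin{cor}\label{volume}
If a group of projective maps acts properly discontinuously and cocompactly on a
properly convex open set $\Om\subset\PP^n(\R)$, then $h_{vol}(\Om)\leq n-1$, and
equality characterizes ellipsoids.
\end{cor}

Several ideas besides Poincar\'e's are borrowed. Exchanging $\g$ and $\g^{-1}$ is
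the discrete form of the time reversal used in \cite{crampon} and \cite{ps}, and
Jacobians of elements of $\Gamma$, taken on the boundary, appear in
\cite[Section 6]{benoist}. Rescaling at a point of positive curvature to obtain an
ellipsoid goes back to Benz\'ecri \cite{benzecri}. The work closest to our equality
case is that of Berck, Bernig and Vernicos \cite{bbv}, who compute the coefficient
of $e^{(n-1)R}$ in the volume of balls by integrating a pointwise limit over the
points of twice differentiability. For $n\geq 3$ they need an additional hypothesis
on $\partial\Om$ to pass to the limit. Here the symmetry $\g\mapsto\g^{-1}$ lets us
integrate a bounded function, and no such hypothesis arises.

After the preliminaries, section \ref{sec:entropy} bounds the topological entropy in
terms of $N$, by the standard method of Manning \cite{manning}. Section
\ref{sec:upper} proves the upper bound and section \ref{sec:equality} settles the
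equality case. Corollary \ref{volume} is deduced in the last section.

\section{Preliminaries}

We choose an affine chart $\R^n$ in which $\Om$ is bounded and $o$ is the origin,
and denote its Lebesgue measure by $\Leb$. For positive quantities, $X\asymp Y$
means that $X/Y$ stays between two positive constants depending only on $\Om$ and
the chart. The letter $C$ denotes such a constant, which may change from one
occurrence to the next.

\subsection{Hilbert geometry}
Let $x\neq y$ be in $\Om$, and let the line $(xy)$ meet $\partial\Om$ at $a$ and $b$,
in the order $a,x,y,b$. The Hilbert distance $d$ is given by
$$e^{2d(x,y)}=\frac{|xb|}{|yb|}\cdot\frac{|ya|}{|xa|}.$$
It is invariant under the projective maps preserving $\Om$, segments are geodesics,
and closed balls are compact. In particular $|\g^{-1}|=|\g|$ and $N(R)$ is finite.

Let $\F$ be the set of affine functions which are positive on $\Om$. We have
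$y=\theta x+(1-\theta)b$ with $\theta=|yb|/|xb|$. Hence $f(y)\geq\theta f(x)$ for
$f\in\F$, with equality when $f$ defines a supporting hyperplane at $b$. Exchanging
the roles of $x$ and $y$, we obtain
\begin{equation}\label{affine}
e^{2d(x,y)}=\max_{f\in\F}\frac{f(x)}{f(y)}\cdot\max_{f\in\F}\frac{f(y)}{f(x)}.
\end{equation}
Both factors are at least $1$, so
\begin{equation}\label{harnack}
e^{-2d(x,y)}\leq f(x)/f(y)\leq e^{2d(x,y)},\qquad f\in\F.
\end{equation}

Let $\mu(x)=\inf\{t>0:x\in t\Om\}$ be the gauge of $\Om$. It is convex and positively
homogeneous, and $\Om=\{\mu<1\}$. The definition of $d$ gives
$e^{2d(o,x)}=(1+\mu(-x))/(1-\mu(x))$, whence
\begin{equation}\label{depth}
1-\mu(x)\asymp e^{-2d(o,x)},\qquad x\in\Om.
\end{equation}

\subsection{Jacobians}
The projective map $g$ with matrix
$G=\left(\begin{smallmatrix}A&b\\ c&c_0\end{smallmatrix}\right)$ reads
$g(x)=(Ax+b)/f(x)$ in our chart, with denominator $f(x)=cx+c_0$. Its differential is
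$(A-g(x)c)/f(x)$, and row and column operations give
$\det G=f(x)\det(A-g(x)c)$. Its Jacobian is therefore
\begin{equation}\label{jacobian}
J_g(x):=|\det D_xg|=\frac{|\det G|}{|f(x)|^{n+1}}.
\end{equation}
The denominator $f$ of an element $\g\in\Gamma$ does not vanish on $\Om$, so $f$ or
$-f$ belongs to $\F$. By (\ref{harnack}),
\begin{equation}\label{distortion}
J_\g(x)\leq e^{2(n+1)d(x,y)}J_\g(y),\qquad \g\in\Gamma,\ x,y\in\Om.
\end{equation}

\subsection{Classical results}\label{classical}
The inequality and the rigidity in theorem \ref{main} rely on one quoted theorem.

\begin{thm}[Alexandrov; see {\cite[Section 6.4]{eg}}]\label{alexandrov}
Let $\mu:\R^n\to\R$ be convex. For Lebesgue almost every $p$, there are a linear form
$L$ and a quadratic form $Q$ such that
\begin{equation}\label{taylor}
\mu(p+v)=\mu(p)+L(v)+Q(v)+o(|v|^2)\qquad\text{as } v\to0.
\end{equation}
\end{thm}

To identify the Riemannian case and its entropy we use, as \cite{crampon} does, two
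standard facts. The Hilbert metric is Riemannian if and only if $\Om$ is an ellipsoid
\cite{kay}, and $(\Om,d)$ is then the hyperbolic space of curvature $-1$. The volume
entropy of this space, and the topological entropy of the geodesic flow of any
compact hyperbolic $n$-manifold, are equal to $n-1$ \cite{manning}.

\section{Topological entropy and orbit counting}\label{sec:entropy}

In this section $\Gamma$ is cocompact. We fix a closed ball $K$ of center $o$ and
radius $r$ such that $\Gamma K=\Om$, and we set
$$\delta=\limsup_{R\to\infty}\frac1R\log N(R).$$

\begin{lemma}\label{submult}
For every $R>0$, we have $e^{\delta R}\leq N(R+2r)$.
\end{lemma}

\begin{proof}
Let $k\geq1$ be an integer and $|\g|\leq kR$. Subdivide the segment $[o,\g o]$ by
points $o=x_0,\dots,x_k=\g o$ with $d(x_{i-1},x_i)\leq R$. Choose $\g_i\in\Gamma$ with
$x_i\in\g_iK$, $\g_0=1$ and $\g_k=\g$. Then $\g$ is the product of the $k$ elements
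$\g_{i-1}^{-1}\g_i$, and $|\g_{i-1}^{-1}\g_i|\leq R+2r$. Thus $N(kR)\leq N(R+2r)^k$.
Since $N$ is nondecreasing, the lemma follows by letting $k\to\infty$.
\end{proof}

To compare $h_{top}(\ph)$ with $\delta$, we need to know that segments with close
endpoints stay close. A statement of this kind is used in \cite[Section 8]{crampon};
the following rough version is enough for us.

\begin{lemma}\label{close}
Let $c,c':[0,T]\to\Om$ be segments parametrized at unit speed. If $d(c(0),c'(0))$ and
$d(c(T),c'(T))$ are at most $\eta$, then $d(c(t),c'(t))\leq5\eta$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Write $c(t)=(1-s)c(0)+sc(T)$ and define $t'$ by $c'(t')=(1-s)c'(0)+sc'(T)$. Let
$f\in\F$. By (\ref{harnack}), the ratios $f(c(0))/f(c'(0))$ and $f(c(T))/f(c'(T))$ lie
in $[e^{-2\eta},e^{2\eta}]$. As $f$ is affine, so does $f(c(t))/f(c'(t'))$, and
(\ref{affine}) gives $d(c(t),c'(t'))\leq2\eta$. It remains to note that
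$$d(c'(t'),c'(t))=|t-t'|=\big|d(c(0),c(t))-d(c'(0),c'(t'))\big|\leq3\eta.\qedhere$$
\end{proof}

\begin{prop}\label{top}
If $M=\Om/\Gamma$ is a compact manifold, then $h_{top}(\ph)\leq\delta$.
\end{prop}

\begin{proof}
For a direction $v$ in $HM$ or $H\Om$, let $c_v$ be the unit speed line with initial
direction $v$. With $d_M$ the quotient distance on $M$, set
$$\rho(v,v')=\max_{0\leq t\leq1}d_M(c_v(t),c_{v'}(t)).$$
This is a continuous distance on the compact space $HM$, so it defines its topology.
The distance $\rho_T$ is the same maximum taken over $[0,T+1]$.

Fix $\eta>0$ and a finite set $Z\subset K$ such that the open balls of radius $\eta$
centered on $Z$ cover $K$. For $z,z'\in Z$ and $|\g|\leq T+1+2r$, consider the image in
$HM$ of the open set
$$\{v\in H\Om:\ d(c_v(0),z)<\eta,\ \ d(c_v(T+1),\g z')<\eta\}.$$
By lemma \ref{close}, its $\rho_T$-diameter is at most $10\eta$. These images cover
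$HM$: every direction has a lift $v$ with $c_v(0)\in K$, and if $c_v(T+1)\in\g K$, then
$|\g|\leq T+1+2r$. Hence $\cov(T,11\eta)\leq(\#Z)^2\,N(T+1+2r)$, where $Z$ does not
depend on $T$.
\end{proof}

\section{Symmetry and the upper bound}\label{sec:upper}

We return to an arbitrary group $\Gamma$ as in theorem \ref{count}. Let $B$ be the open
Hilbert ball of center $o$ and radius $1$. We give each $\g\in\Gamma$ the weight
$$w(\g)=\frac{e^{-(n+1)|\g|}}{J_\g(o)}.$$
By (\ref{distortion}), $\Leb(\g B)=\int_BJ_\g\asymp J_\g(o)$, that is
\begin{equation}\label{mass}
w(\g)\Leb(\g B)\asymp e^{-(n+1)|\g|}.
\end{equation}
The whole proof depends on the next remark.

\begin{lemma}\label{symmetry}
For every $\g\in\Gamma$, we have $w(\g)\,w(\g^{-1})\leq1$.
\end{lemma}

\begin{proof}
By the chain rule and (\ref{distortion}),
$$1=J_{\g^{-1}}(\g o)\,J_\g(o)\leq e^{2(n+1)|\g|}J_{\g^{-1}}(o)\,J_\g(o)
=\frac1{w(\g)\,w(\g^{-1})}.\qedhere$$
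\end{proof}

So the set $\Gamma^+=\{\g\in\Gamma:w(\g)\leq1\}$ contains at least one element of each
pair $\{\g,\g^{-1}\}$. Define a function on $\Om$ by
$$u=\sum_{\g\in\Gamma^+}w(\g)\,\mathbf 1_{\g B}.$$
If $\g B$ meets $\g'B$, then $|\g^{-1}\g'|\leq2$. At each point the sum thus has at most
$N(2)$ nonzero terms, and $0\leq u\leq N(2)$. For $\eps>0$, put
$$S(\eps)=\{x\in\Om:1-\mu(x)\leq\eps\},\qquad
I(\eps)=\frac1\eps\int_{S(\eps)}u\ d\Leb.$$

\begin{prop}\label{packing}
Let $\Gamma_k=\{\g\in\Gamma:k\leq|\g|<k+1\}$. There are constants $C,\kappa>0$ such that,
for every integer $k\geq0$,
$$\#\Gamma_k\leq C\,e^{(n-1)k}\,I(\kappa e^{-2k}).$$
\end{prop}

\begin{proof}
The set $\Gamma_k$ is stable under inversion, so
$\#\Gamma_k\leq2\,\#(\Gamma_k\cap\Gamma^+)$. If $\g\in\Gamma_k$, the points of $\g B$ are
at distance at least $k-1$ from $o$. By (\ref{depth}), they lie in $S(\kappa e^{-2k})$
for some constant $\kappa$. Using (\ref{mass}), we get
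$$e^{-(n+1)k}\,\#\Gamma_k\leq C\sum_{\g\in\Gamma_k\cap\Gamma^+}w(\g)\Leb(\g B)
\leq C\int_{S(\kappa e^{-2k})}u\ d\Leb= C\kappa\,e^{-2k}I(\kappa e^{-2k}).\qedhere$$
\end{proof}

\begin{proof}[Proof of the upper bounds in theorems \ref{count} and \ref{main}]
For $\eps<1$ we have $S(\eps)=\Om\setminus(1-\eps)\Om$. Therefore
$\Leb(S(\eps))\leq n\eps\Leb(\Om)$ for all $\eps>0$, and $I$ is bounded. Since $n\geq2$,
summing proposition \ref{packing} over $k\leq R$ gives $N(R)=O(e^{(n-1)R})$. When
$\Gamma$ is cocompact this yields $\delta\leq n-1$, and $h_{top}(\ph)\leq n-1$ follows from
proposition \ref{top}.
\end{proof}

\section{Shape of the boundary and the equality case}\label{sec:equality}

We now show that $I(\eps)\to0$ as $\eps\to0$, unless $\Om$ is an ellipsoid. Call
$p\in\partial\Om$ an \emph{Alexandrov point} if the gauge $\mu$ has an expansion
(\ref{taylor}) at $p$.

\subsection{Rescaling at an Alexandrov point}

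\begin{lemma}\label{rescaling}
Let $p$ be an Alexandrov point. If $u((1-\eps)p)$ does not tend to $0$ as $\eps\to0^+$,
then $\Om$ is an ellipsoid.
\end{lemma}

\begin{proof}
At most $N(2)$ terms contribute to each value of $u$. So there are $\eps_k\to0^+$ and
$\g_k\in\Gamma$ such that
$$x_k:=(1-\eps_k)p\in\g_kB,\qquad \inf_k w(\g_k)>0.$$
In (\ref{taylor}) we have $L(p)=\mu(p)=1$ by homogeneity, and $Q\geq0$ by convexity.
Write the points of $\R^n$ as $x=z+tp$ with $z\in\ker L$ and $t\in\R$, and define
$$a_k(x)=p+\sqrt{\eps_k}\,z+\eps_k(t-1)p,\qquad g_k=\g_k^{-1}\circ a_k.$$
The affine map $a_k$ sends $o$ to $x_k$ and has Jacobian $\eps_k^{(n+1)/2}$. We have
$\eps_k\asymp e^{-2|\g_k|}$ by (\ref{depth}), and $\g_k^{-1}x_k\in B$. So
(\ref{distortion}) gives
\begin{equation}\label{det}
J_{g_k}(o)=\frac{\eps_k^{(n+1)/2}}{J_{\g_k}(\g_k^{-1}x_k)}\asymp w(\g_k).
\end{equation}
Moreover, (\ref{taylor}) shows that, uniformly on bounded subsets of $\R^n$,
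\begin{equation}\label{limit}
\frac{\mu(a_k(x))-1}{\eps_k}\ \longrightarrow\ \psi(x):=Q(z)+t-1,
\end{equation}
and the left-hand side is negative if and only if $g_k(x)\in\Om$.

We first extract a limit of the projective maps $g_k$. As $\psi(o)=-1$, there is a
Euclidean ball $U$ centered at $o$ such that $g_k(U)\subset\Om$ for all large $k$.
Normalize the matrix $G_k$ of $g_k$ so that its denominator satisfies $f_k(o)=1$. The
affine function $f_k$ does not vanish on $U$ and $f_k(x)+f_k(-x)=2$, so $0<f_k<2$ on $U$.
Since $\Om$ is bounded, the numerators $f_kg_k$, which are affine maps, are uniformly
bounded on $U$ as well. Hence the matrices $G_k$ are bounded. By (\ref{jacobian}) and
(\ref{det}), $|\det G_k|=J_{g_k}(o)$ stays away from $0$. Along a subsequence, $G_k$
therefore converges to an invertible matrix, and $g_k$ converges on $\PP^n(\R)$ to a
projective transformation $g$.

Let $P=\{\psi<0\}$ and $P'=\{\psi>0\}$. By (\ref{limit}),
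$$g(P)\subset\overline\Om,\qquad g(P')\cap\Om=\emptyset.$$
If $Q(z)=0$ for some nonzero $z\in\ker L$, then $P$ contains the line $\R z$. The compact
set $\overline\Om\subset\R^n$ then contains a whole projective line, which is impossible.
So $Q$ is positive definite on $\ker L$, the set $P$ is the inside of an elliptic
paraboloid, and its bounded projective image $E=g(P)$ is an ellipsoid. Finally,
$E\cup g(P')$ is dense in $\PP^n(\R)$ and the open set $\Om$ misses $g(P')$, so
$\Om\subset\overline E$. The open convex sets $\Om$ and $E$ have the same closure, hence
they are equal.
\end{proof}

\subsection{The equality case}

\begin{proof}[End of the proof of theorem \ref{count}]
In the polar coordinates $x=tp$, with $t>0$ and $p\in\partial\Om$, Lebesgue measure is
$t^{n-1}\,dt\,d\sigma(p)$, where $\sigma$ is the finite measure on $\partial\Om$ given by
$\sigma(Y)=n\Leb\{tp:0<t<1,\ p\in Y\}$. By homogeneity, the set of points where $\mu$ has
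an expansion (\ref{taylor}) is invariant under positive dilations. Theorem
\ref{alexandrov} thus says that $\sigma$-almost every $p\in\partial\Om$ is an Alexandrov
point. For $\eps<1$, the substitution $t=1-s\eps$ gives
$$I(\eps)\leq\int_{\partial\Om}\int_0^1u\big((1-s\eps)p\big)\,ds\,d\sigma(p).$$
Suppose that $\Om$ is not an ellipsoid. The integrand is bounded by $N(2)$, and by lemma
\ref{rescaling} it tends to $0$ almost everywhere as $\eps\to0$. So $I(\eps)\to0$ by
dominated convergence. Proposition \ref{packing} gives $\#\Gamma_k=o(e^{(n-1)k})$, and
summing over $k\leq R$ gives $N(R)=o(e^{(n-1)R})$.
\end{proof}

\begin{cor}\label{strict}
If $\Gamma$ is cocompact and $\Om$ is not an ellipsoid, then $\delta<n-1$.
\end{cor}

\begin{proof}
By lemma \ref{submult} and theorem \ref{count},
$e^{(\delta-(n-1))R}\leq e^{-(n-1)R}N(R+2r)\to0$ as $R\to\infty$.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{main}]
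If the Hilbert metric is not Riemannian, then $\Om$ is not an ellipsoid, and
$h_{top}(\ph)\leq\delta<n-1$ by proposition \ref{top} and corollary \ref{strict}. If it is
Riemannian, then $M$ is hyperbolic and $h_{top}(\ph)=n-1$, as recalled in section
\ref{classical}.
\end{proof}

Strict convexity was never used. Theorem \ref{main} therefore holds for the flow along
lines on any compact properly convex projective manifold.

\section{Volume entropy}

\begin{proof}[Proof of corollary \ref{volume}]
Keep the notation of sections \ref{sec:entropy} and \ref{sec:upper}. The sets $\g K$ with
$|\g|\leq R+r$ cover $B(o,R)$. The sets $\g B$ with $|\g|\leq R-1$ lie in $B(o,R)$, and no
point belongs to more than $N(2)$ of them. The measure $\vol$ is $\Gamma$-invariant, and
it is positive and finite on balls. Thus
$$\frac{\vol B}{N(2)}\,N(R-1)\leq\vol B(o,R)\leq(\vol K)\,N(R+r).$$
By lemma \ref{submult}, the upper limit defining $\delta$ is a limit. So $h_{vol}(\Om)$
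exists and equals $\delta$. Its value is $n-1$ if $\Om$ is an ellipsoid, and is smaller
otherwise by corollary \ref{strict}.
\end{proof}

\end{document}
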